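\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\head}[1]{\vspace{3mm}\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{{\bf All interpolation spaces between Ces\`aro function spaces on $[0,1]$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext[0]{{\it Mathematics Subject Classification}: 46B70, 46E30, 46B42}
\footnotetext[0]{{\it Key words and phrases}: Ces\`aro function spaces, symmetric spaces, Calder\'on--Mityagin couples, interpolation orbits, Calder\'on--Lozanovski\u\i\ spaces}

\vspace{-15mm}

\begin{abstract}
\noindent {\footnotesize We describe all interpolation spaces between $Ces_p[0,1]$ and $Ces_q[0,1]$ for all $1\le p<q\le\infty$. This couple is a Calder\'on--Mityagin couple if and only if $q<\infty$. For $q=\infty$ its interpolation spaces correspond to pairs of symmetric spaces linked by an explicit inequality. In all cases the orbit of a function is determined by its Calder\'on--Lozanovski\u\i\ norms. We also find all symmetric spaces $E$ with the Fatou property for which $Ces_E[0,1]$ is an interpolation space of the couple.}
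\end{abstract}

\head{1. Introduction and preliminaries}

Astashkin and Maligranda \cite{AM} proved that the real method produces $Ces_r[0,1]$ from the couple $(Ces_p[0,1],Ces_q[0,1])$ whenever $1<p<r<q\le\infty$. They also showed that this breaks down at the endpoint: no $Ces_r[0,1]$ with $1<r<\infty$ is an interpolation space between $Ces_1[0,1]$ and $Ces_\infty[0,1]$. It is natural to ask which spaces are.

On the half-line the picture is well understood. Masty\l o and Sinnamon \cite{MS1,MS2} described all interpolation spaces between $L_1$ and $Ces_\infty$, and showed that a couple of down spaces is a Calder\'on--Mityagin couple exactly when the underlying couple of symmetric spaces is one. Kiwerski and Tomaszewski \cite{KT} approached these results by the blocking technique. On $[0,1]$, Le\'snik and Maligranda \cite{LM} identified the Calder\'on--Lozanovski\u\i\ spaces of $(Ces_E,Ces_F)$ when the Ces\`aro and Copson operators are bounded in $E$ and $F$, which excludes $L_1$ and $L_\infty$. For $1<p<q<\infty$ the Calder\'on--Mityagin property of $(Ces_p[0,1],Ces_q[0,1])$ follows from \cite[Theorem 2]{AM} and Cwikel's theorem \cite{Cw} on couples of real interpolation spaces. To our knowledge, no description of all interpolation spaces was available for $p=1$ or $q=\infty$.

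We give such a description in the whole range $1\le p<q\le\infty$. It turns out that for $q=\infty$, in contrast to the half-line, the $K$-method does not suffice. As an application we replace the negative theorem of \cite{AM} by a criterion. For a symmetric space $E$ with the Fatou property, $Ces_E[0,1]$ is an interpolation space between $Ces_1[0,1]$ and $Ces_\infty[0,1]$ if and only if, for some constant $D$,
$$
\|t^{-1/2}u^*(t^{1/2})\|_E\le D\|u\|_E\ \ (u\in E)\quad\mbox{or}\quad
\|\chi_{[0,\,t\ln(e/t)]}\|_E\le D\|\chi_{[0,t]}\|_E\ \ (0<t\le1).
$$

We now fix the notation. Function spaces are real and defined on $[0,1]$, and $1/q+1/q'=1$. The norm of $l_r(w_k)$ is $\|(w_kx_k)\|_{l_r}$, and $e_k$ are the unit vectors. We write $\alpha\lesssim\beta$ if $\alpha\le D\beta$, where $D$ depends at most on the exponents and spaces involved; $\alpha\approx\beta$ means $\alpha\lesssim\beta\lesssim\alpha$.

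For symmetric spaces see \cite{BS,KPS}. If $E$ is symmetric, then $L_\infty\subset E\subset L_1$, the dilation $u\mapsto u(\cdot/\tau)$ has norm at most $\max(1,\tau)$ in $E$, and the fundamental function $\phi(t)=\|\chi_{[0,t]}\|_E$ is quasi-concave. If $E$ has the Fatou property, then it is an interpolation space between $L_1$ and $L_\infty$, and
\begin{equation}\label{HLP}
\int_0^tv^*\le\int_0^tu^*\ \ (0<t\le1)\quad\Longrightarrow\quad\|v\|_E\le\|u\|_E,
\end{equation}
where $u^*$ is the non-increasing rearrangement of $|u|$. The Ces\`aro space $Ces_E$ has the norm $\|Cf\|_E$, where $Cf(t)=\frac1t\int_0^t|f|$, and $Ces_r=Ces_{L_r}$.

For a Banach couple $\bar Y=(Y_0,Y_1)$, let $Int(\bar Y)$ be the class of its interpolation spaces and $K(t,y;\bar Y)=\inf\{\|y_0\|_{Y_0}+t\|y_1\|_{Y_1}:y=y_0+y_1\}$. The {\it $K$-space} $\bar Y^K_\Phi$ has the norm $\|K(\cdot,y;\bar Y)\|_\Phi$, where $\Phi$ is a Banach function lattice on $(0,\infty)$ containing $\min(1,t)$. The norm of an operator between couples is the larger of its two norms. We call $\bar Y$ a {\it Calder\'on--Mityagin couple} if $K(\cdot,z;\bar Y)\le K(\cdot,y;\bar Y)$ implies $z=Ty$ for some $T:\bar Y\to\bar Y$ whose norm is bounded independently of $y$ and $z$. We use two classical theorems.
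\begin{itemize}
\item (Sparr \cite{Sp}) Every couple $(L_{p_0}(w_0),L_{p_1}(w_1))$ with $1\le p_0,p_1\le\infty$ on a $\sigma$-finite measure space is a Calder\'on--Mityagin couple.
\item (Brudny\u\i\ and Krugljak \cite[Theorem 4.4.5]{BK}) Every interpolation space of a Calder\'on--Mityagin couple is a $K$-space, up to equivalence of norms.
\end{itemize}

Throughout, $1\le p<q\le\infty$ and
$$
\bar X=(Ces_p,Ces_q),\qquad \bar L=(L_p,L_q),\qquad K(t,f)=K(t,f;\bar X).
$$
By the two theorems, every $E\in Int(\bar L)$ is a $K$-space, hence symmetric after renorming. For elements $y,z$ of two possibly different couples we write $z\preceq y$ if $z=Ty$ for an operator $T$ between these couples whose norm is bounded by a constant depending only on $p$ and $q$. We write $y\sim z$ if $z\preceq y\preceq z$.

In Section 2 we compute the $K$-functional of $\bar X$ and prove the Calder\'on--Mityagin property for $q<\infty$. Section 3 contains the description of $Int(\bar X)$ (Theorem \ref{T2}). In Section 4 we show that the Calder\'on--Mityagin property fails for $q=\infty$, and in Section 5 we prove a substitute for it which holds in all cases (Theorem \ref{T4}). Section 6 determines the Ces\`aro spaces that belong to $Int(\bar X)$ (Theorem \ref{T5}).

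\head{2. The $K$-functional for the couple $(Ces_p[0,1],Ces_q[0,1])$}

We apply the dyadic blocking technique (see \cite{GE,Ka,KT}) at both ends of the interval. For $k\ge1$ let $I_k=(2^{-k-1},2^{-k}]$ and $J_k=[1-2^{-k},1-2^{-k-1})$. Put
$$
f^0=f\chi_{[0,1/2]},\quad f^1=f-f^0,\quad a_k(f)=\frac1{|I_k|}\int_{I_k}|f|,\quad b_k(f)=\int_{J_k}|f|.
$$
For a sequence $x=(x_k)_{k\ge1}$ let $(Sx)_k=x_{k+1}$ and
$$
\hat x=\sum_kx_k\chi_{I_k},\qquad \check x=\sum_kx_k\chi_{(0,2^{-k}]},\qquad \cC x=\sum_{i\ge0}2^{-i}S^ix.
$$

\begin{lemma}\label{L1}
If $E$ is a symmetric space, $a=a(f)$ and $b=b(f)$, then
$$\|f\|_{Ces_E}\approx\|\widehat{\cC a}\|_E+\|\check b\|_E.$$
\end{lemma}

\begin{proof}
We have $Cf=Cf^0+Cf^1$ and $\int_0^{2^{-k}}|f|=2^{-k-1}(\cC a)_k$. Hence, for $t\in I_k$,
$$
Cf^0(t)\le(\cC a)_k\le4\,Cf^0(2t),\qquad \tfrac12\,Cf^1(1-t)\le\check b(t)\le Cf^1(1-t/2).
$$
Also $Cf^0\le(\cC a)_1$ on $[1/2,1]$ and $Cf^1=0$ on $[0,1/2]$. It remains to use the boundedness of dilations.
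\end{proof}

In $l_r(2^{-k/r})$ the shift $S$ has norm $2^{1/r}$ and the opposite shift has norm $2^{-1/r}$. Moreover, $\sum2^{-k}(\cC x)_k=\sum k2^{-k}x_k$. Therefore Lemma \ref{L1} gives
\begin{equation}\label{block}
\|f\|_{Ces_r}\approx\|a(f)\|_{A_r}+\|b(f)\|_{B_r},
\end{equation}
where
$$
A_r=\begin{cases}l_1(k2^{-k}),&r=1,\\ l_r(2^{-k/r}),&1<r\le\infty,\end{cases}\qquad
B_r=\begin{cases}l_r(2^{-k/r}),&1\le r<\infty,\\ l_1,&r=\infty.\end{cases}
$$
The two exceptional spaces $A_1$ and $B_\infty$ account for all the endpoint effects below.

Let $\bar A=(A_p,A_q)$ and $\bar B=(B_p,B_q)$. By \eqref{block}, the operators
$$
g\mapsto\Big(\frac1{|I_k|}\int_{I_k}g\,{\rm sign}f\Big)_k,\qquad x\mapsto\sum_{a_k(f)\ne0}\frac{x_k}{a_k(f)}f\chi_{I_k}
$$
and their analogues for $J_k$ show that
\begin{equation}\label{ab}
f^0\sim a(f)\ \mbox{ (in $\bar A$)},\qquad f^1\sim b(f)\ \mbox{ (in $\bar B$)}.
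\end{equation}

Put $\gamma=q'$ if $p=1$ and $\gamma=0$ if $p>1$. Divide $(0,1]$ into intervals $H_k=(h_{k+1},h_k]$, $k\ge1$, whose lengths are proportional to $k^\gamma2^{-k}$. Then $h_k\approx h_{k+1}\approx|H_k|$. Define
$$
Ux=\sum_kk^{-\gamma/q}x_k\chi_{H_k},\qquad Uf=U(a(f)),\qquad Vf=\sum_kb_k(f)\chi_{(0,2^{-k}]}.
$$

\begin{lemma}\label{L2}
Let $f\in Ces_p$, and regard $Uf$ and $Vf$ as elements of $\bar L$.
\begin{itemize}
\item[(i)] $f^0\sim Uf$.
\item[(ii)] $Vf\preceq f^1$ and $K(t,f^1)\approx K(t,Vf;\bar L)$. If $q<\infty$, then $f^1\sim Vf$.
\item[(iii)] For every $u\in L_1$ there are functions $f=f^0$ and $g=g^1$ such that $\|Uf\|_E\approx\|u\|_E\approx\|Vg\|_E$ uniformly over all symmetric spaces $E$. If $u\in L_p$, then $K(t,f)\approx K(t,u;\bar L)\approx K(t,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the choice of $\gamma$, $\|Ux\|_{L_r}\approx\|x\|_{A_r}$ for $r=p,q$. Averaging over the intervals $H_k$ is a contraction in every $L_r$. Hence $x\sim Ux$, and \eqref{ab} applies.

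(ii) Let $b=b(f)$. The map $y\mapsto\check y$ is bounded from $\bar B$ to $\bar L$, so $Vf\preceq f^1$. If $q<\infty$, we recover $b$ from $\check b$ by averaging over $I_k$ and multiplying by $b_k/(b_1+\dots+b_k)$; thus $f^1\preceq Vf$.

Let $q=\infty$ and $\check b=u'+u''$ with $\|u''\|_{L_\infty}=\alpha$. Choose $y$ with $0\le y\le b$ and $\check y=\min(\check b,\alpha)$. Then $\|y\|_{l_1}\le\alpha$ and $\|b-y\|_{B_p}\lesssim\|(\check b-\alpha)_+\|_{L_p}\le\|u'\|_{L_p}$. So $K(t,b;\bar B)\lesssim K(t,\check b;\bar L)$.

(iii) Choose $f$ with $Uf=u^*(h_k)$ on $H_k$, and $g$ with $b_1(g)+\dots+b_k(g)=u^*(2^{-k})$. Both $w=Uf$ and $w=Vg$ satisfy $w(t)\le u^*(t)\le w(t/D)$ with $D=D(p,q)$. This proves the first claim. The second follows from (i) and (ii), since $K(t,\cdot;\bar L)$ is a symmetric norm.
\end{proof}

\begin{theorem}\label{T1}
For all $f\in Ces_p$ and $t>0$,
\begin{equation}\label{K}
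K(t,f)\approx K(t,Uf+Vf;L_p,L_q).
\end{equation}
If $K(\cdot,g)\le K(\cdot,f)$, then $g\preceq f$ in each of the following cases:
$$
{\rm (a)}\ q<\infty,\qquad {\rm (b)}\ g=g^0,\qquad {\rm (c)}\ f=f^1.
$$
In particular, $(Ces_p,Ces_q)$ is a Calder\'on--Mityagin couple for $1\le p<q<\infty$.
\end{theorem}

\begin{proof}
We have $K(t,f)\approx K(t,f^0)+K(t,f^1)$ and $Uf,Vf\ge0$. So Lemma \ref{L2} gives \eqref{K}, and also $Uf+Vf\preceq f$. If $K(\cdot,g)\le K(\cdot,f)$, then Sparr's theorem for $\bar L$ yields $Ug\preceq f$ and $Vg\preceq f$. Hence $g^0\preceq f$, and also $g^1\preceq f$ when $q<\infty$. In case (c), $g^1\preceq f$ by \eqref{ab} and Sparr's theorem for $\bar B$.
\end{proof}

For $p=1$ and $q=\infty$, a different expression for $K(t,f)$ was given in \cite[Theorem 3]{AM}.

\head{3. Description of all interpolation spaces between $Ces_p[0,1]$ and $Ces_q[0,1]$}

For $E,F\in Int(\bar L)$ let $X(E,F)$ be the space of all $f\in Ces_p$ with
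$$
\|f\|_{X(E,F)}=\|Uf\|_E+\|Vf\|_F<\infty.
$$
Let $\bar X^0$ and $\bar X^1$ be the restrictions of $\bar X$ to $[0,1/2]$ and $[1/2,1]$. By Lemma \ref{L2}, $X(E,F)$ is the direct sum of a $K$-space of $\bar X^0$ and a $K$-space of $\bar X^1$. Hence it is an intermediate Banach space for $\bar X$. By \eqref{K}, $X(E,E)$ is a $K$-space of $\bar X$.

Call a sequence $\beta$ {\it admissible} if $\beta_k\ge0$ and $\sum\beta_k\le1$. Given such a sequence, let $G_k$ be a subinterval of $I_k$ of length $\beta_k^p|I_k|$. We shall need the following condition on the pair $(E,F)$:
\begin{equation}\label{M}
\Big\|\sum_k\beta_kc_k\chi_{(0,2^{-k}]}\Big\|_F\lesssim\Big\|\sum_kc_k\chi_{G_k}\Big\|_E
\quad\mbox{for all admissible $\beta$ and all $c_k\ge0$}.
\end{equation}

The next lemma handles the case left out of Theorem \ref{T1}. Orbits between arbitrary couples of weighted $L_p$-spaces were described by Ovchinnikov \cite{O4}. We need only a special case, in a different form, and we prove it directly.

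\begin{lemma}\label{L3}
Let $q=\infty$ and $0\le u\in L_p$, and let $T:\bar L\to\bar B$ have norm at most $1$. Then there are an admissible $\beta$ and numbers $c_k\ge0$ such that $|(Tu)_k|=\beta_kc_k$ for all $k$, and $v=\sum c_k\chi_{G_k}$ satisfies $K(t,v;\bar L)\le16K(t,u;\bar L)$.
\end{lemma}

\begin{proof}
Put $y=Tu$. For $n\in\mathbb Z$ put $u_n=u\chi_{\{2^{n-1}<u\le2^n\}}$ and $w_n=u\chi_{\{u\le2^n\}}$. We claim that, for arbitrary integers $m_k$,
\begin{equation}\label{diag}
\sum_k2^{-m_k}|(Tu_{m_k})_k|\le1.
\end{equation}
It is enough to consider finitely many $k$. Let $z=\sum_n\varepsilon_n2^{-n}u_n$, where $n$ runs over the values of $m_k$ and the $\varepsilon_n$ are independent random signs. Then $|z|\le1$ and $2^{-m_k}(Tu_{m_k})_k=\mathbb E\,\varepsilon_{m_k}(Tz)_k$. So the sum in \eqref{diag} is at most $\mathbb E\|Tz\|_{l_1}\le1$.

If $y_k=0$, put $\beta_k=c_k=0$. Otherwise, since $(Tw_n)_k$ tends to $0$ as $n\to-\infty$ and to $y_k$ as $n\to\infty$, there is a least integer $n_k$ with $|(Tw_{n_k})_k|\ge|y_k|/2$. Put $c_k=2^{n_k+2}$ and $\beta_k=|y_k|/c_k$. Since $w_{n_k}=\sum_{i\ge0}u_{n_k-i}$, inequality \eqref{diag} gives
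$$
\sum_k\beta_k\le\frac12\sum_{i\ge0}2^{-i}\sum_{y_k\neq0}2^{-(n_k-i)}|(Tu_{n_k-i})_k|\le1.
$$
If $n<n_k$, then $|(T(u-w_n))_k|>|y_k|/2$ by the minimality of $n_k$. Hence, for every $n$,
$$
\int_{\{v>2^{n+2}\}}v^p=\sum_{k:\,n_k>n}|y_k|^p|I_k|\le2^p\|T(u-w_n)\|_{B_p}^p\le2^p\int_{\{u>2^n\}}u^p.
$$
Now let $u=u'+u''$ with $\|u''\|_{L_\infty}\le\alpha$, where $\alpha>0$, and choose $n$ with $2\alpha\le2^n<4\alpha$. On the set $\{u>2^n\}$ we have $u\le2|u'|$. So $\|v\chi_{\{v>2^{n+2}\}}\|_{L_p}\le4\|u'\|_{L_p}$, while the remaining part of $v$ is bounded by $16\alpha$.
\end{proof}

\begin{theorem}\label{T2}
Let $1\le p<q\le\infty$. A Banach space $X$ is an interpolation space between $Ces_p$ and $Ces_q$ if and only if $X=X(E,F)$ with equivalent norms, where $E,F\in Int(L_p,L_q)$ and
\begin{itemize}
\item[(i)] $E=F$, if $q<\infty$;
\item[(ii)] $F\subset E$ and \eqref{M} holds, if $q=\infty$.
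\end{itemize}
The spaces $E$ and $F$ are uniquely determined by $X$.
\end{theorem}

\begin{proof}
{\it Necessity.} Let $X\in Int(\bar X)$. The projections $f\mapsto f^i$ are bounded in $X$, and their ranges are interpolation spaces for $\bar X^i$. By Theorem \ref{T1}, both $\bar X^i$ are Calder\'on--Mityagin couples. Hence $\|f^i\|_X\approx\|K(\cdot,f^i)\|_{\Phi_i}$ for some $\Phi_0,\Phi_1$. By Lemma \ref{L2}, $X=X(E,F)$ with $E=\bar L^K_{\Phi_0}$ and $F=\bar L^K_{\Phi_1}$.

For $u\in L_p$ take $f,g$ from Lemma \ref{L2}(iii). Then $\|f\|_X\approx\|u\|_E$ and $\|g\|_X\approx\|u\|_F$, which proves uniqueness. By Theorem \ref{T1}, $f\preceq g$, so $F\subset E$. If $q<\infty$, then also $g\preceq f$, so $E=F$.

Let $q=\infty$, let $\beta$ be admissible, and let $u=\sum c_k\chi_{G_k}\in E$. The operator
$$
w\mapsto\Big(\frac{\beta_k}{|G_k|}\int_{G_k}w\Big)_k
$$
(with coordinate $0$ if $\beta_k=0$) has norm at most $1$ from $L_\infty$ to $l_1$. By H\"older's inequality it has norm at most $2^{1/p}$ from $L_p$ to $B_p$. It sends $u$ to $(\beta_kc_k)$. With $f$ as above, $u\preceq Uf\preceq f$ by Sparr's theorem. Hence a function $h=h^1$ with $b_k(h)=\beta_kc_k$ satisfies $h\preceq f$. Therefore $\|Vh\|_F\lesssim\|f\|_X\approx\|u\|_E$, which is \eqref{M}.

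{\it Sufficiency.} In case (i), $X$ is a $K$-space. In case (ii), let $T:\bar X\to\bar X$ have norm at most $1$, and let $f\in X$. Put $g=Tf^1$ and $h=Tf^0$. By \eqref{K}, the $K$-functionals of $Ug$ and $Vg$ are dominated by that of $Vf$, and the $K$-functional of $Uh$ by that of $Uf$. Since $F\subset E$, we get
$$
\|Ug\|_E+\|Vg\|_F\lesssim\|Vf\|_F,\qquad\|Uh\|_E\lesssim\|Uf\|_E.
$$
Finally, $b(h)\preceq f^0\preceq Uf$. So Lemma \ref{L3} and \eqref{M} give $\|Vh\|_F\lesssim\|Uf\|_E$.
\end{proof}

\head{4. $(Ces_p[0,1],Ces_\infty[0,1])$ is not a Calder\'on--Mityagin couple}

We test condition \eqref{M} on the Lorentz spaces $L_{r,s}=(L_p,L_\infty)_{\theta,s}$, where $\theta=1-p/r$.

\begin{theorem}\label{T3}
Let $q=\infty$, $1\le p<r<\infty$ and $1\le s_0,s_1\le\infty$. Then $X(L_{r,s_0},L_{r,s_1})\in Int(Ces_p,Ces_\infty)$ if and only if
$$
0\le\frac1{s_1}-\frac1{s_0}\le1-\frac pr.
$$
Consequently, $(Ces_p,Ces_q)$ is a Calder\'on--Mityagin couple if and only if $q<\infty$.
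\end{theorem}

\begin{proof}
The left inequality says that $L_{r,s_1}\subset L_{r,s_0}$. We show that the right one is equivalent to \eqref{M}. The left side of \eqref{M} is equivalent to $\|(2^{-k/r}\beta_kc_k)\|_{l_{s_1}}$. Take $\beta_k=1/n$ and $c_k=2^{k/r}$ for $k\le n$, and zero otherwise. Then \eqref{M} becomes $n^{1/s_1-1}\lesssim n^{1/s_0-p/r}$, which proves necessity.

Conversely, let $v=\sum c_k\chi_{G_k}$ and $\Lambda_j=\{k:2^{-j-1}<|G_k|\le2^{-j}\}$. For $k\in\Lambda_j$,
$$
2^{-k/r}\beta_kc_k\approx\beta_k^\theta|G_k|^{1/r}c_k\le\beta_k^\theta\,2^{-j/r}v^*(2^{-j-2}),\qquad\beta_k\approx2^{(k-j)/p}.
$$
By the second relation, $\|(\beta_k^\theta)_{k\in\Lambda_j}\|_{l_{s_1}}\lesssim\alpha_j^\theta$, where $\alpha_j=\max_{k\in\Lambda_j}\beta_k$ (and $\alpha_j=0$ if $\Lambda_j$ is empty). Since $\sum\alpha_j\le1$ and $1/s_1\le\theta+1/s_0$, H\"older's inequality bounds the left side of \eqref{M} by a multiple of
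$$\|(2^{-j/r}v^*(2^{-j-2}))\|_{l_{s_0}}\lesssim\|v\|_{L_{r,s_0}}.$$

Finally, choose $s_1<s_0$ in the stated range and $u\in L_{r,s_0}\setminus L_{r,s_1}$. The functions $f,g$ of Lemma \ref{L2}(iii) have equivalent $K$-functionals, but only $f$ belongs to the interpolation space $X(L_{r,s_0},L_{r,s_1})$. Together with Theorem \ref{T1}, this proves the last statement.
\end{proof}

The obstruction is of the same kind as in Ovchinnikov's examples \cite{O2}: the two halves of the couple have different exponents.

\begin{remark}{\rm
The real and the complex method occupy the two ends of the range in Theorem \ref{T3}. By \eqref{K}, $(Ces_p,Ces_\infty)_{\theta,s}=X(L_{r,s},L_{r,s})$. The operators giving \eqref{ab} also work for complex scalars, so the complex interpolation formula for weighted $l_r$-spaces \cite[Chapter 5]{BL} yields
$$
[Ces_p,Ces_\infty]_\theta=X(L_r,L_{r,s}),\qquad\frac1r=\frac{1-\theta}p,\quad\frac1s=\frac1r+\theta.
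$$
In particular, the norm of $[Ces_1,Ces_\infty]_{1-1/r}$ is equivalent to
$$
\Big(\sum_kk2^{-k}a_k(f)^r\Big)^{1/r}+\int_{1/2}^1|f(t)|(1-t)^{1/r}\,dt.
$$}
\end{remark}

\head{5. Orbits and Calder\'on--Lozanovski\u\i\ spaces}

Let $\mathcal U$ be the set of all nonzero continuous, concave, positively homogeneous functions $\varphi:[0,\infty)^2\to[0,\infty)$. For a couple $\bar Y$ of Banach function lattices, the Calder\'on--Lozanovski\u\i\ norm is
$$
\|y\|_{\varphi(\bar Y)}=\inf\{\max(\|y_0\|_{Y_0},\|y_1\|_{Y_1}):\ |y|\le\varphi(y_0,y_1),\ y_0,y_1\ge0\}\in[0,\infty].
$$
By a theorem of Ovchinnikov \cite{O1,O3}, every operator $T:\bar Y\to\bar Z$ between couples of lattices with the Fatou property maps $\varphi(\bar Y)$ into $\varphi(\bar Z)$, with norm at most an absolute constant times $\|T\|$. For Ces\`aro spaces there is a converse. Its proof uses a separation argument of Schur test type, in the spirit of \cite{O3}.

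\begin{theorem}\label{T4}
Let $1\le p<q\le\infty$ and $f,g\in Ces_p$. Then $g=Tf$ for some $T:\bar X\to\bar X$ if and only if there is a constant $D$ such that
$$
\|g\|_{\varphi(\bar X)}\le D\|f\|_{\varphi(\bar X)}\quad\mbox{for all }\varphi\in\mathcal U.
$$
The infimum of $\|T\|$ and the best $D$ are equivalent, with constants depending only on $p$ and $q$.
\end{theorem}

\begin{proof}
Necessity is Ovchinnikov's theorem. For sufficiency we may assume $D=1$ and $f\ne0$. The functions $\varphi(s_0,s_1)=s_0+s_1/t$ give $K(t,g)\le2K(t,f)$. By Theorem \ref{T1}, it remains to prove that $g^1\preceq f$ when $q=\infty$.

Let $Z_0$ be the $l_p$-sum of $A_p$ and $B_p$, which is a weighted $l_p$-space, and let $Z_1=A_\infty\oplus B_\infty$. Put $x=(a(f),b(f))$ and $y=b(g)$. By \eqref{ab} and Ovchinnikov's theorem,
\begin{equation}\label{hyp}
\|y\|_{\varphi(\bar B)}\le D_0\|x\|_{\varphi(\bar Z)}\quad(\varphi\in\mathcal U),\qquad D_0=D_0(p).
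\end{equation}
Let $\mathcal T$ be the set of non-negative matrices of norm at most $1$ from $\bar Z$ to $\bar B$. It is convex, and compact for entrywise convergence. The maps $T\mapsto(Tx)_k$ are continuous on $\mathcal T$, because $x\in Z_0$ and $p<\infty$. Hence
$$\mathcal O=\{z:\ 0\le z\le Tx\mbox{ for some }T\in\mathcal T\}$$
is a compact convex subset of $\mathbb R^{\mathbb N}$. It suffices to show that $y\in2D_0\mathcal O$, since then $y$ is obtained from $2D_0Tx$ by a diagonal contraction. By the separation theorem, this will follow if, for every finitely supported $h\ge0$, $h\neq0$,
\begin{equation}\label{sep}
\langle y,h\rangle\le2D_0\sigma,\qquad\mbox{where }\sigma=\sup_{T\in\mathcal T}\langle Tx,h\rangle.
\end{equation}

Restrict $k$ to the support of $h$ and, for the moment, $j$ to a finite set of coordinates of $\bar Z$. Let $\mathcal D_0$ be the set of matrices $(d_{kj})$ with $0\le d_{kj}\le\eta(k)\xi(j)$ for some non-negative $\xi,\eta$ in the unit balls of $Z_0$ and of the K\"othe dual $B_p'$. Define $\mathcal D_1$ in the same way with $Z_1$ and $B_\infty'=l_\infty$. Both sets are compact and convex. For $\mathcal D_1$ this holds because we may take $\eta\equiv1$. For $\mathcal D_0$ it follows from H\"older's inequality
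$$
\tau\eta\xi+(1-\tau)\bar\eta\bar\xi\le\big(\tau\eta^{p'}+(1-\tau)\bar\eta^{p'}\big)^{1/p'}\big(\tau\xi^p+(1-\tau)\bar\xi^p\big)^{1/p},
$$
in which the first factor is $\max(\eta,\bar\eta)$ if $p=1$.

A non-negative matrix $(t_{kj})$ lies in $\mathcal T$ exactly when $\sum t_{kj}d_{kj}\le1$ on $\mathcal D={\rm conv}(\mathcal D_0\cup\mathcal D_1)$. The set $\mathcal D$ contains every non-negative matrix dominated by one of its elements. So a functional separating a non-negative matrix from $\sigma\mathcal D$ can be replaced by its positive part. By the definition of $\sigma$, it follows that $(h_kx_j)\in\sigma\mathcal D$. Thus there are non-negative $\xi_i,\eta_i$ with
$$
h_kx_j\le\eta_0(k)\xi_0(j)+\eta_1(k)\xi_1(j),\qquad\|\xi_i\|_{Z_i}\le1,\qquad\|\eta_0\|_{B_p'}+\|\eta_1\|_{l_\infty}\le\sigma.
$$
Enlarging the finite set of indices $j$ and passing to a pointwise convergent subsequence, we obtain these relations for all $j$.

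Now put
$$
\varphi(s_0,s_1)=\min_{k:\,h_k>0}\frac{s_0\eta_0(k)+s_1\eta_1(k)}{h_k}.
$$
Then $x\le\varphi(\xi_0,\xi_1)$, so $\varphi\in\mathcal U$ and $\|x\|_{\varphi(\bar Z)}\le1$. By \eqref{hyp}, $y\le\varphi(y_0,y_1)$ for some $y_0,y_1\geq0$ with $\|y_0\|_{B_p},\|y_1\|_{l_1}\le2D_0$. Therefore $\langle y,h\rangle\le\langle y_0,\eta_0\rangle+\langle y_1,\eta_1\rangle\le2D_0\sigma$, which is \eqref{sep}.
\end{proof}

\begin{corollary}
An intermediate space $X$ for $(Ces_p,Ces_q)$ is an interpolation space if and only if the conditions $f\in X$ and $\|g\|_{\varphi(\bar X)}\le\|f\|_{\varphi(\bar X)}$ for all $\varphi\in\mathcal U$ imply that $g\in X$ and $\|g\|_X\lesssim\|f\|_X$.
\end{corollary}

\head{6. The spaces $Ces_E[0,1]$ as interpolation spaces between $Ces_p[0,1]$ and $Ces_q[0,1]$}

In this section $E$ is a symmetric space with the Fatou property and fundamental function $\phi$, and $\lambda(t)=\ln(e/t)$. Consider the conditions
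\begin{itemize}
\item[(A)] $\|t^{-1/2}u^*(t^{1/2})\|_E\lesssim\|u\|_E$ for all $u\in E$;
\item[(B$_q$)] (for $q<\infty$) $\|\lambda(t)^{1-q'}u^*(t\lambda(t)^{-q'})\|_E\lesssim\|u\|_E$ for all $u\in E$;
\item[(B$_\infty$)] $\phi(t\lambda(t))\lesssim\phi(t)$ for $0<t\le1$.
\end{itemize}
Condition (A) is dual to the boundedness of $u\mapsto u(t^2)$, which occurs in the extrapolation theory of Astashkin and Lykov \cite{AL}.

Below, sequences $x$ are non-negative, $\|x\|=\|\hat x\|_E$, and $\tilde x_k=\max_{j\le k}x_j$. Comparing distribution functions gives $\|\tilde x\|\le2\|x\|$. If $E\in Int(\bar L)$, then $x\sim Ux$ implies
\begin{equation}\label{star}
\|Tx\|_E\lesssim\|T\|\,\|Ux\|_E\ \mbox{ for all }T:\bar A\to\bar L;\quad\mbox{in particular, }\|\cC x\|\lesssim\|Ux\|_E.
\end{equation}
So for $E\in Int(\bar L)$, by Lemma \ref{L1}, the equality $Ces_E=X(E,E)$ is equivalent to
\begin{equation}\label{key}
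\|Ux\|_E\lesssim\|\cC x\|\quad(x\ge0).
\end{equation}
We prove three lemmas before the main result.

\begin{lemma}\label{L4}
Let $p=1$. Condition {\rm(A)} implies \eqref{key}. For $q<\infty$, condition {\rm(B$_q$)} is equivalent to
\begin{equation}\label{key2}
\|Ux\|_E\lesssim\|x\|\quad(x\ge0),
\end{equation}
and hence also implies \eqref{key}.
\end{lemma}

\begin{proof}
Put $\Gamma u(t)=\frac12t^{-1/2}u^*(t^{1/2})$. This function decreases, and $\int_0^t\Gamma u=\int_0^{\sqrt t}u^*$. Let $u=C\hat x$, $m_k=k2^{-k}x_k$ and $\tau=t^{1/4}$. We have $\int_{H_k}Ux\approx m_k$ and $|H_k|\gtrsim2^{-k}$, so
$$
\int_0^t(Ux)^*\lesssim\sum_{2^{-k}\le\tau^2}m_k+\tau\sum_km_k.
$$
The second term is $\lesssim\tau\|u\|_{L_1}\le\int_0^\tau u^*$. For the first one,
$$
\int_0^\tau u=\int_0^\tau\hat x(s)\ln\frac\tau s\,ds\ge\frac12\int_0^{\tau^2}\hat x(s)\ln\frac1s\,ds\gtrsim\sum_{2^{-k}\le\tau^2}m_k.
$$
Thus $\int_0^t(Ux)^*\lesssim\int_0^\tau u^*=\int_0^t\Gamma^2u$. Now \eqref{HLP}, (A) and Lemma \ref{L1} give \eqref{key}.

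Let $q<\infty$. For $t\in H_k$ we have $\lambda(t)^{1-q'}\approx k^{-\gamma/q}$ and $2^{-k}/D<t\lambda(t)^{-q'}<D2^{-k}$, with $D=D(q)$. So (B$_q$), applied to $u(s)=\widehat{\tilde x}(s/D)$, gives \eqref{key2}. Conversely, \eqref{key2}, applied to $x_k=u^*(2^{-k}/D)$, gives (B$_q$). Finally, $x\le\cC x$.
\end{proof}

\begin{lemma}\label{L5}
If {\rm(B$_\infty$)} holds, then $Ces_E\in Int(Ces_1,Ces_\infty)$.
\end{lemma}

\begin{proof}
Here $p=1$ and $q=\infty$. The function $\omega(s)=s\lambda(s)$ maps $(0,1]$ increasingly onto itself, and $\omega'(s)=\ln(1/s)$. Define $\|u\|_{E^\sharp}=\|C(u^*\circ\omega)\|_E$. The function $C(u^*\circ\omega)$ decreases, and
$$
\int_0^\tau C(u^*\circ\omega)=\int_0^\tau u^*(\omega(s))\,\frac{\ln(\tau/s)}{\ln(1/s)}\,d\omega(s).
$$
The fraction is non-increasing in $s$. So Hardy's lemma \cite[Proposition 2.3.6]{BS} and \eqref{HLP} give the triangle inequality. The Fatou property is inherited from $E$, and $\|u\|_{L_1}\lesssim\|u\|_{E^\sharp}\lesssim\|u\|_{L_\infty}$. Thus $E^\sharp$ is a symmetric space, and $E^\sharp\in Int(L_1,L_\infty)$.

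If $k$ is the first index with $x_k>\alpha$, then $|\{Ux>\alpha\}|\approx h_k\approx\omega(2^{-k})$. Hence the decreasing functions $(Ux)^*\circ\omega$ and $\widehat{\tilde x}$ have equivalent distribution functions. Since $C$ commutes with dilations, Lemma \ref{L1} gives $\|Ux\|_{E^\sharp}\approx\|\cC\tilde x\|$. Moreover,
$$
(\cC x)_k\le(\cC\tilde x)_k\le2\tilde x_k+2\sum_{j\ge1}2^{-j}x_{k+j}\le4\max_{j\le k}(\cC x)_j.
$$
Therefore $\|Ux\|_{E^\sharp}\approx\|\cC x\|$, that is, $Ces_E=X(E^\sharp,E)$. By \eqref{star} and Lemma \ref{L2}(iii), $E\subset E^\sharp$. In view of Theorem \ref{T2}, it remains to check \eqref{M} for the pair $(E^\sharp,E)$.

By (B$_\infty$), $\|\chi_{[0,\omega(s)]}\|_{E^\sharp}\ge\phi(s)\gtrsim\phi(\omega(s))$. So if $\|\sum c_k\chi_{G_k}\|_{E^\sharp}\le1$, then $c_k\lesssim1/\phi(\beta_k2^{-k})$ whenever $\beta_k>0$. The left side of \eqref{M} is then at most a multiple of
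\begin{equation}\label{sum}
\sum_{\beta_k>0}\beta_k\,\frac{\phi(2^{-k})}{\phi(\beta_k2^{-k})}.
\end{equation}
Each term is at most $1$, by quasi-concavity.

Put $\lambda_k=\lambda(2^{-k})\approx k$. Since $\omega(t/\lambda(t))\ge t$, condition (B$_\infty$) gives $D\ge1$ such that $\phi(t)\le D\phi(t/\lambda_k)$ for $t\le2^{-k}$. Let $k$ be so large that $\lambda_k\ge D^2$, and let $n\geq0$ be the least integer with $\lambda_k^{-n}\le\beta_k$. Then
$$
\frac{\phi(2^{-k})}{\phi(\beta_k2^{-k})}\le D^n\le D^3\max\big(1,\lambda_k^{(n-3)/2}\big)\le D^3\big(1+\beta_k^{-1/2}\lambda_k^{-1}\big).
$$
So \eqref{sum} is $\lesssim1+\sum\beta_k+\sum\beta_k^{1/2}/k\lesssim1$.
\end{proof}

The next lemma explains why exactly two alternatives appear. Let $\rho=2^{1/q'}$, and let $d(k)$ be the least integer $d\geq0$ with $\rho^d\ge k$. Thus $k\le\rho^{d(k)}\le\rho k$.

\begin{lemma}\label{L6}
Let $(\psi_k)$ be a positive non-decreasing sequence with $\psi_{k+i}\lesssim\rho^i\psi_k$ for $i\geq0$, and put $\Psi_k=\psi_1+\dots+\psi_k$. Suppose that $k\psi_{k-d(k)}\le M\Psi_k$ for all large $k$. Then one of the following holds for all large $k$:
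$$
(\alpha)\quad\psi_{2k}\lesssim\psi_k;\qquad\qquad(\beta)\quad\Psi_k\lesssim\psi_k\ \mbox{ and }\ k\psi_{k-d(k)}\lesssim\psi_k.
$$
\end{lemma}

\begin{proof}
Put $N_k=\Psi_k/\psi_k$, so that $1\le N_{k+1}\le N_k+1$. Suppose first that $N_j>j/(2M)$ for all large $j$. Then $\Psi_{j-1}\ge(1-2M/j)\Psi_j$, whence $\Psi_{2k}\lesssim\Psi_k\le k\psi_k$. So $\psi_{2k}\le M\Psi_{2k}/k\lesssim\psi_k$.

Suppose now that $N_j\le j/(2M)$ for infinitely many $j$. For large $k$ and $d=d(k)$, the hypothesis gives $\Psi_{k-d}\le MN_{k-d}\Psi_k/k$. Hence
\begin{equation}\label{step}
N_{k-d}\le\frac k{2M}\quad\Longrightarrow\quad\Psi_k\le2\sum_{0\le i<d}\psi_{k-i}\quad\Longrightarrow\quad N_k\le2d.
\end{equation}
Every large $j$ has the form $k-d(k)$. So there is $k_0$ with $N_{k_0}\le2d(k_0)$, so large that \eqref{step} and $3d(k)\le k/(2M)$ hold for all $k\ge k_0$.

By induction, $N_k\le3d(k)$ for all $k\ge k_0$. Indeed, if $k-d(k)\le k_0$, then $N_k\le N_{k_0}+d(k)$; otherwise \eqref{step} applies. Thus the premise of \eqref{step} holds for all large $k$. For $0\le i<d$,
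$$
\psi_{k-i}\lesssim\rho^{d-i}\psi_{k-d}\lesssim\rho^{-i}k\psi_{k-d}\lesssim\rho^{-i}N_k\psi_k.
$$
Therefore $N_k\lesssim\sum_{i\ge0}\min(1,\rho^{-i}N_k)\lesssim1+\ln N_k$. So $(N_k)$ is bounded, and $(\beta)$ follows.
\end{proof}

\begin{theorem}\label{T5}
Let $E$ be a symmetric space with the Fatou property.
\begin{itemize}
\item[(i)] If $1<p<q\le\infty$, then $Ces_E\in Int(Ces_p,Ces_q)$ if and only if $E\in Int(L_p,L_q)$.
\item[(ii)] If $1<q\le\infty$, then $Ces_E\in Int(Ces_1,Ces_q)$ if and only if $E\in Int(L_1,L_q)$ and $E$ satisfies {\rm(A)} or {\rm(B$_q$)}.
\end{itemize}
\end{theorem}

\begin{proof}
If $Ces_E\in Int(\bar X)$, then $Ces_E=X(E_0,F)$ for some $E_0,F\in Int(\bar L)$, and $F=E$ by Lemmas \ref{L1} and \ref{L2}(iii). So we may assume that $E\in Int(\bar L)$. If $p>1$, then $Ux(t)=\hat x(t/2)$, so \eqref{key} holds. This proves (i). Sufficiency in (ii) follows from Lemmas \ref{L4} and \ref{L5}.

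From now on $p=1$ and $Ces_E\in Int(Ces_1,Ces_q)$. Put $\delta_k=2^k\chi_{(0,2^{-k}]}$ and $\psi_k=\|\delta_k\|_E$. The sequence $(\psi_k)$ is non-decreasing. The map $u\mapsto2^{i/q}u(2^it)$ is a contraction in $L_1$ and in $L_q$, so $\psi_{k+i}\lesssim\rho^i\psi_k$. Note also that $\widehat{\cC e_k}\le2^{-k}(\delta_1+\dots+\delta_k)$.

Let $\Lambda$ be a finite set of indices, and let $\mu(k)\ge1$ be integers with $\sum_{k\in\Lambda}k\rho^{\mu(k)-k}\le2$. Define $Te_k=k2^{\mu(k)-k}e_{\mu(k)}$ for $k\in\Lambda$, and $Te_k=0$ otherwise. For $k\in\Lambda$,
$$
\|Te_k\|_{B_1}=\|e_k\|_{A_1},\qquad\|Te_k\|_{B_q}=k\rho^{\mu(k)-k}\|e_k\|_{A_q}.
$$
So $T:\bar A\to\bar B$ has norm at most $2$. By \eqref{ab}, a function $g=g^1$ with $b(g)=Tx$ satisfies $g\preceq\hat x$. Taking $x_k=2^km_k/k$ and using Lemma \ref{L1}, we obtain a constant $M\ge1$, independent of $\Lambda$ and $\mu$, such that
\begin{equation}\label{N}
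\Big\|\sum_{k\in\Lambda}m_k\delta_{\mu(k)}\Big\|_E\le M\Big\|\sum_{k\in\Lambda}\frac{m_k}k\sum_{j=1}^k\delta_j\Big\|_E\qquad(m_k\ge0).
\end{equation}
The choice $\Lambda=\{k\}$, $\mu(k)=k-d(k)$ shows that Lemma \ref{L6} applies.

\medskip
{\it Case $(\alpha)$.} We prove (A). Let $\varepsilon=1/(2M)$, $\nu(k)=\lceil(1-\varepsilon)k\rceil$ and $\mu(k)=k-3d(k)$. Consider only $k$ so large that $\nu(k)\le\mu(k)$. Since $k\rho^{\mu(k)-k}\le k^{-2}$, inequality \eqref{N} holds for every finite set of such $k$. Put
$$v=\sum m_k\delta_{\nu(k)},\qquad w=\sum m_k\delta_{\mu(k)}.$$
Split the inner sum in \eqref{N} into the ranges $j\le\nu(k)$, $\nu(k)<j\le\mu(k)$ and $\mu(k)<j\le k$. They contain at most $k$, $\varepsilon k$ and $3d(k)$ terms, respectively. Since $\int_0^t\delta_j=\min(1,2^jt)$ is non-decreasing in $j$, \eqref{HLP} gives
$$
\|w\|_E\le M\Big(\|v\|_E+\varepsilon\|w\|_E+\sum_k\frac{3d(k)}km_k\psi_k\Big).
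$$
By $(\alpha)$ and \eqref{HLP},
$$
\sum_{2^n\le k<2^{n+1}}m_k\psi_k\lesssim\psi_{2^{n-1}}\sum_{2^n\le k<2^{n+1}}m_k\le\|v\|_E.
$$
As $\sum n2^{-n}<\infty$ and $M\varepsilon=1/2$, it follows that $\|w\|_E\lesssim\|v\|_E$.

Fix $1<\eta<1/(1-\varepsilon)$. For large $j$, the index $k=\lfloor j/(1-\varepsilon)\rfloor$ satisfies $\nu(k)\le j$ and $\mu(k)\ge\lceil\eta j\rceil$. Hence
$$\Big\|\sum m_j\delta_{\lceil\eta j\rceil}\Big\|_E\lesssim\Big\|\sum m_j\delta_j\Big\|_E$$
for all finite sums; finitely many initial terms affect only the constant. Iteration, \eqref{HLP} and the Fatou property give
\begin{equation}\label{four}
\Big\|\sum_{j\ge0}m_j\delta_{4j}\Big\|_E\lesssim\Big\|\sum_{j\ge0}m_j\delta_j\Big\|_E\qquad(m_j\ge0).
\end{equation}
Given $u\in E$, choose $m_j\geq0$ with $u^*(t)\le\sum m_j\delta_j(t)\le u^*(t/2)$. Then $\sum m_j\lesssim\|u\|_E$ and
$$
\int_0^t\Gamma u\le\sum_jm_j\min(1,2^j\sqrt t)\le\sum_jm_j\min(1,2^{4j}t)+t^{1/4}\sum_jm_j.
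$$
By $(\alpha)$, $\psi_j$ grows at most polynomially. So the function $t^{-3/4}\le2\sum2^{-j/4}\delta_j$ belongs to $E$. Now \eqref{HLP} and \eqref{four} give $\|\Gamma u\|_E\lesssim\|u\|_E$, which is (A).

\medskip
{\it Case $(\beta)$, $q=\infty$.} Here $\rho=2$, and $k\psi_{k-d(k)}\lesssim\psi_k$ means that $\phi(k2^{-k})\lesssim\phi(2^{-k})$. This gives (B$_\infty$).

\medskip
{\it Case $(\beta)$, $q<\infty$.} By Theorem \ref{T2}, $Ces_E=X(E,E)$, so \eqref{key} holds. By Lemma \ref{L4} and the Fatou property, it suffices to prove that $\|\cC x\|\lesssim\|x\|$ for finitely supported $x$.

Let $P_i$ be the restriction to $\{k:d(k)\ge i\}$. On this set $\rho^i\le\rho k$, so the operators $x\mapsto2^{-i/q}\widehat{S^iP_ix}$ are uniformly bounded from $\bar A$ to $\bar L$. By \eqref{star} and \eqref{key},
\begin{equation}\label{shift}
2^{-i}\|S^iP_ix\|\lesssim\rho^{-i}\|\cC x\|.
\end{equation}
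Write
$$\cC x=\sum_{i\ge0}2^{-i}S^iP_ix+\cR x,\qquad\cR x=\sum_{i\ge0}2^{-i}S^i(x-P_ix).$$
Each term of the first sum has norm at most $\|x\|$. By \eqref{shift}, the terms with $i\ge i_0$ contribute at most $\|\cC x\|/2$ for some fixed $i_0$. Thus
\begin{equation}\label{abs}
\|\cC x\|\lesssim\|x\|+\|\cR x\|.
\end{equation}
By $(\beta)$, for large $k$,
$$\|\cR e_k\|\le2^{-k}\Psi_{k-d(k)}\lesssim2^{-k}\psi_k/k\lesssim\|e_k\|/k.$$
After enlarging the constant, $\|\cR e_k\|\lesssim\|e_k\|/k$ for all $k$. If $x$ is supported in $[n/2,2n]$, we get $\|\cR x\|\lesssim\|x\|$, and then $\|\cC x\|\lesssim\|x\|$ by \eqref{abs}, uniformly in $n$.

Now let $x$ be supported in $[n,2n]$, where $n$ is so large that $i=d(n)\le n/2$. Then $P_ix=x$, $\cR x\le2^{-i}\cC S^ix$, and $S^ix$ is supported in $[n/2,2n]$. The preceding estimate, used twice, and \eqref{shift} give
$$
\|\cR x\|\lesssim2^{-i}\|S^ix\|\lesssim\rho^{-i}\|\cC x\|\lesssim\|x\|/n.
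$$
Summing over dyadic values of $n$, we obtain $\|\cR x\|\lesssim\|x\|$ for every finitely supported $x$. In view of \eqref{abs}, this completes the proof.
\end{proof}

The case $E=L_r$, $q=\infty$ of the first statement below is \cite[Theorem 6]{AM}.

\begin{corollary}
If $1<r<q\le\infty$ and $\phi(t)\approx t^{1/r}\lambda(t)^\alpha$ for some real $\alpha$, then $Ces_E\notin Int(Ces_1,Ces_q)$. On the other hand, $Ces_E\in Int(Ces_1,Ces_\infty)$ for the Zygmund spaces $E=L\log^\alpha L$ and $E=\exp L^\alpha$ with any $\alpha>0$.
\end{corollary}

\begin{proof}
Testing on characteristic functions, we see that (A) implies $\phi(t^2)\lesssim t\phi(t)$, and that (B$_q$) implies $\phi(t\lambda(t)^{q'})\lesssim\lambda(t)^{q'/q}\phi(t)$ for small $t$. The first inequality fails when $r>1$, and the second fails when $r<q$.

The space $L\log^\alpha L$, with the norm $\int_0^1u^*\lambda^\alpha$, satisfies (A) because $\lambda(t^2)\le2\lambda(t)$. The space $\exp L^\alpha$ satisfies (B$_\infty$) because $\phi\approx\lambda^{-1/\alpha}$.
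\end{proof}

\end{document}
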